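\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\MGS}{\operatorname{\mathsf{MGS}}}
\newcommand{\MGSm}{\operatorname{\mathsf{MGS}}_{\max}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\newcommand{\lu}{\underline u}
\newcommand{\ou}{\overline u}

\begin{document}
\title{Counting maximal green sequences for path algebras of type $\mathbf A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of maximal green sequences for a quiver of type $\mathbf A_n$ with arbitrary orientation. We prove that it exceeds the number of longest sequences by at most a polynomial factor, and that almost all sequences have length $\binom{n+1}2-O(\log n)$. Both bounds are uniform in the orientation. We also obtain polynomial time algorithms which count maximal green sequences approximately and sample them almost uniformly.
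\end{abstract}

\section{Introduction}
Keller defined maximal green sequences in his work on quantum dilogarithm identities \cite{Ke}. For an acyclic quiver $Q$ with path algebra $A=KQ$, they can be identified with the paths from $A$ to $0$ in the Hasse quiver of support $\tau$-tilting modules \cite{AIR,BDP}. For a Dynkin quiver they are the maximal chains of a Cambrian lattice \cite{IT,Re}. The linear orientation of $\mathbf A_n$ gives the Tamari lattice.

\subsection{Lengths and numbers of maximal green sequences}
For Dynkin and extended Dynkin quivers it is known which lengths occur. They form an interval \cite{GM,HI}. Its upper end $\ell(Q)$ was found by Apruzzese--Igusa in type $\widetilde{\mathbf A}$ \cite{ApIg} and by Kase--Nakashima in types $\widetilde{\mathbf D}$ and $\widetilde{\mathbf E}$ \cite{KN}.

Much less is known about how often each length occurs. Br\"ustle--Dupont--P\'erotin tabulated small cases \cite{BDP}. Kase--Nakashima wrote a program which counts the sequences by length, after constructing a part of the Hasse quiver whose size is exponential in the number of vertices. Their examples suggest that most sequences are nearly longest. For one quiver of type $\widetilde{\mathbf D}_4$ the lengths range from $5$ to $22$, and $165888$ of the $210284$ sequences have length at least $20$ \cite[Section 4.3]{KN}.

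The counting problem is difficult already in type $\mathbf A$. For the Tamari lattice it was posed by Knuth \cite[Section 7.2.1.6, Exercise 34]{Kn}, and Nelson counted the chains whose length is close to the minimum \cite{Ne}. The longest sequences are better understood. We write $\MGS(A)$ for the set of all maximal green sequences and $\MGSm(A)$ for the set of longest ones.

\begin{theorem}
Let $Q$ be of type $\mathbf A_n$ and put $N=\binom{n+1}2$.
\begin{enumerate}[{\rm(1)}]
\item We have $\ell(Q)=N$, and $\MGSm(A)$ is in bijection with the set of linear extensions of the Auslander--Reiten quiver of $A$.
\item {\rm(Fishel--Nelson \cite{FN})} If $Q$ is linearly oriented, then $\#\MGSm(A)=N!\prod_{k=1}^n\frac{(k-1)!}{(2k-1)!}$.
\end{enumerate}
\end{theorem}

Statement (1) is well known; see also Lemma \ref{missing}. For related results on longest chains see \cite{DF}. We know of no product formula like (2) for a general orientation.

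\subsection{Aim of this paper}
We consider the following questions.

\begin{question}
\begin{enumerate}[{\rm(1)}]
\item How many maximal green sequences are there, and how long is a typical one?
\item Can one count or sample them without constructing the Hasse quiver?
\end{enumerate}
\end{question}

Each step of a sequence can be chosen in at most $n$ ways. This gives only $\#\MGS(A)\le\exp(O(n^2))\,\#\MGSm(A)$. We replace this factor by a polynomial, for all orientations at once. Put $D(\omega)=N-\ell(\omega)$, where $\ell(\omega)$ is the length of $\omega$.

\begin{maintheorem}
Let $Q$ be a quiver of type $\mathbf A_n$, $n\ge2$, with any orientation, and let $A=KQ$.
\begin{enumerate}[{\rm(1)}]
\item For each $z\ge1$ there is a constant $\kappa(z)$, independent of $n$ and $Q$, such that
\[
\sum_{\omega\in\MGS(A)}z^{D(\omega)}\le n^{\kappa(z)}\,\#\MGSm(A).
\]
In particular, $\#\MGSm(A)\le\#\MGS(A)\le n^{\kappa(1)}\,\#\MGSm(A)$.
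\item The proportion of $\omega\in\MGS(A)$ with $D(\omega)\ge k$ is at most $n^{\kappa(2)}2^{-k}$. In particular, the average length is $N-O(\log n)$.
\item There is a randomized algorithm which, with probability at least $1-\delta$, computes $\#\MGS(A)$ within a factor $1\pm\epsilon$, in time polynomial in $n$, $1/\epsilon$ and $\log(1/\delta)$. There is also an algorithm which outputs an element of $\MGS(A)$ whose distribution is within total variation distance $\delta$ of the uniform one, in time polynomial in $n$ and $\log(1/\delta)$.
\end{enumerate}
\end{maintheorem}

The proof uses no formula for $\#\MGSm(A)$. We project each maximal green sequence to a strictly increasing chain of slices in the Auslander--Reiten quiver. This lets us imitate a random longest sequence, either forwards from $A$ or backwards from $0$. The individual transition probabilities are not known, but we can bound the product of a forward and a backward one. It follows that every sequence which is not far too short is found with substantial probability in at least one of the two directions.

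\begin{remark}
We do not treat type $\mathbf D$ or extended Dynkin quivers; the eigenvector of Section \ref{eigen} is special to type $\mathbf A$. We make no attempt to optimize $\kappa$, so the algorithms are of theoretical interest only.
\end{remark}

\subsection*{Notations}
\begin{itemize}
\item[1.] $K$ is an algebraically closed field, $m=n+3$, $N=\binom{n+1}2$ and $L=\#\MGSm(A)$.
\item[2.] $C$ denotes a positive absolute constant, which may change from line to line.
\item[3.] $\ee_1,\dots,\ee_n$ is the standard basis of $\Z^n$.
\end{itemize}

\section{Preliminary}
\subsection{The polygon model}
Label the vertices of an $m$-gon by $\Z/m$. A \textbf{cell} is a pair $(i,j)\in\Z^2$ with $2\le j-i\le m-2$. Its \textbf{row} is $j-i-1\in\{1,\dots,n\}$, and $i$, $j$ are its left and right endpoints. Cells are ordered componentwise. The cell $(i,j)$ is a lift of the diagonal $\{i,j\}$. The lifts of a diagonal form an orbit of $g(i,j)=(j,i+m)$.

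A \textbf{slice} is a vector $u\in\Z^n$ with $u_y-u_{y+1}\in\{0,1\}$ for all $y<n$. We identify it with the nested cells $(u_y,u_y+y+1)$, which form a triangulation. For slices $w\le u$, let $u/w$ be the poset of cells $(i,i+y+1)$ with $w_y<i\le u_y$. Its linear extensions are the saturated chains of slices from $w$ to $u$. We denote their number by $e(u/w)$.

Given a slice $\lu$, define the slice $\ou$ by $\ou_{n+1-y}=\lu_y+y$. Let $\Gamma$ be the set of cells $(i,i+y+1)$ with $\lu_y\le i\le\ou_y$. This set is convex and contains exactly one lift of each diagonal. We identify diagonals with cells of $\Gamma$.

For a suitable $\lu$, the set $\Gamma$ is the Auslander--Reiten quiver of $A$ with the shifted projective modules appended, and every slice $\lu$ arises from some orientation. The following is the standard description of support $\tau$-tilting modules in type $\mathbf A$; see \cite{CCS} and \cite[Lemma 2.25, Corollary 2.34, Theorem 4.1]{AIR}.

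\begin{proposition}\label{model}
Basic support $\tau$-tilting $A$-modules correspond to triangulations, with $A$ and $0$ corresponding to $\lu$ and $\ou$. There is an arrow $T\to T'$ in the Hasse quiver if and only if $T'$ arises from $T$ by a flip which replaces a cell by a larger one. If two crossing cells $\gamma<\gamma'$ both occur in a maximal green sequence, then all occurrences of $\gamma$ precede all occurrences of $\gamma'$.
\end{proposition}

From now on a \textbf{flip} means an arrow of the Hasse quiver. Every flip lies on some maximal green sequence.

The \textbf{mirror} $(i,j)^*=(-i,m-j)$ reverses the order of cells and exchanges rows $y$ and $n+1-y$. It maps $\Gamma$ to the corresponding set for the quiver $Q^*$ with initial slice $\ou^{\,*}$. It sends $\omega=(T_0\to\dots\to T_\ell)$ to $\omega^*=(T_\ell^*\to\dots\to T_0^*)\in\MGS(KQ^*)$.

\subsection{Forks and flips}
The lifts of the three sides of a triangle $a<b<c<a+m$ form a chain
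\[
\dots<(a,b)<(a,c)<(b,c)<(b,a+m)<(c,a+m)<\cdots,
\]
on which $g$ acts by three steps. Suppose that two sides are diagonals. By convexity their cells in $\Gamma$ are one or two steps apart. In the first case they are nested intervals, and the triangle lies outside the smaller and inside the larger. In the second case we call the pair a \textbf{fork}. Up to applying $g$, every fork has the form $(a,b),(b,c)$.

The \textbf{branch} of a side of a triangle of $T$ consists of that side and all diagonals of $T$ beyond it. The polygon vertices strictly beyond the side are the \textbf{inner vertices} of the branch. A branch has as many inner vertices as diagonals. Two vertices are \textbf{separated} in $T$ if they are inner vertices of the two different branches of a fork.

Let $\gamma=(a,c)\in\Gamma$ and $a<b<c<d<a+m$. Then $g^{-1}\gamma<g^{-1}(b,d)<\gamma<(b,d)<g\gamma$, so the cell of $\{b,d\}$ in $\Gamma$ is $g^{-1}(b,d)$ or $(b,d)$. Hence every flip has the form
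\[
\gamma=(a,c)\ \longmapsto\ \gamma'=(b,d),\qquad a<b<c<d<a+m.
\]
We keep the following notation for a flip. The sides $ab$, $bc$, $cd$, $da$ of its quadrilateral are $X,Y,Z,W$, and
\[
p=b-a-1,\qquad q=d-c-1,\qquad t=p+q.
\]
Thus the branches of $X$ and $Z$ contain $p$ and $q$ diagonals. If $Y$ is a diagonal, its cell is $(b,c)$, because this cell lies between $\gamma$ and $\gamma'$. Likewise $W=(a,d)$. If $X$ is a diagonal, it is either $(a,b)$, called \textbf{low}, or $(b,a+m)$, called \textbf{high}. If $Z$ is a diagonal, it is either $(c,d)$, called low, or $(d-m,c)$, called high.

\subsection{Missing diagonals}
Fix $\omega=(T_0\to\dots\to T_\ell)\in\MGS(A)$ and put $D=D(\omega)$. A diagonal is \textbf{missing} if it belongs to no $T_k$. Let $\mu(v)$ be the number of missing diagonals at the vertex $v$.

\begin{lemma}\label{missing}
\begin{enumerate}[{\rm(1)}]
\item Summing over the flips of $\omega$, we have $\sum p=\sum q=D$. No cell is created twice or removed twice, and $\sum_v\mu(v)=2D$.
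\item $L=e(\ou/\lu)$.
\item Let $\gamma<\delta<\gamma'$ be cells such that $\delta$ crosses both $\gamma$ and $\gamma'$. If $\gamma\in T_k$ and $\gamma'\in T_{k'}$ with $k'\le k$, then $\delta$ is missing.
\item Two vertices which are separated in some $T_k$ are joined by a missing diagonal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). From $\lu$ to $\ou$, the sum of the left endpoints and the sum of the right endpoints both grow by $N$. A flip increases them by $p+1$ and $q+1$. A removed cell crosses the larger cell which replaces it, so it never returns. Hence $n+\ell$ of the $n+N$ diagonals occur.

(2). By (1), $D=0$ if and only if all flips have $t=0$. The flips with $t=0$ starting from a slice $u$ are exactly the steps to slices $u+\ee_y\le\ou$.

(3). If $\delta$ occurred, Proposition \ref{model} would give $k<k'$.

(4). After applying $g$ to everything if necessary, the fork is $(a,b),(b,c)$ and the vertices are $v,v'$ with $a<v<b<v'<c$. Apply (3) to $\delta=(v,v')$.
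\end{proof}

\section{Key tools}
\subsection{A projection to slices}
Call two cells of a triangulation $T$ \textbf{adjacent} if they are sides of one triangle. Write $i(\delta)$ and $j(\delta)$ for the endpoints of a cell $\delta$. We define the \textbf{level} $\lambda_T(\delta)$ of each $\delta\in T$ by
\begin{equation}\label{level}
\lambda_T(\delta')-\lambda_T(\delta)=\operatorname{sgn}\bigl(i(\delta')-i(\delta)\bigr)\ \text{ for adjacent }\delta,\delta',\qquad
\sum_{\delta\in T}\lambda_T(\delta)=\sum_{\delta\in T}j(\delta)-\frac{nm}2 .
\end{equation}
The cells of one triangle have at most two different left endpoints, and the dual graph of $T$ is a tree. So \eqref{level} has a unique solution. On a slice the level is the left endpoint. Moreover $\lambda_{T^*}(\delta^*)=-\lambda_T(\delta)$.

\begin{lemma}\label{flip}
Let $T\to T'$ be a flip and put $h=\lambda_T(\gamma)$. Then $\lambda_{T'}(\gamma')=h+1$, the level of every cell in the branch of $Z$ increases by one, and all other levels are unchanged.
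\end{lemma}
\begin{proof}
Comparing left endpoints with that of $\gamma$, we find the following levels in $T$ for those sides which are diagonals.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c|c}
W&Y&X\text{ low}&X\text{ high}&Z\text{ low}&Z\text{ high}\\\hline
h&h+1&h&h+1&h+1&h-1
\end{array}
\end{equation}
Give $\gamma'$ the level $h+1$ and compare with its left endpoint $b$. We get the same table, except that the last two entries become $h+2$ and $h$. So the function described in the lemma satisfies the first condition of \eqref{level} for $T'$. Its sum has grown by $q+1=d-c$, so it satisfies the second condition too.
\end{proof}

Hence all levels are integers. The levels of adjacent cells differ by at most one, so the levels of $T$, sorted decreasingly, form a slice $\pi(T)$. We have $\pi(T^*)=\pi(T)^*$, and $\pi$ fixes slices.

A flip raises exactly $q+1$ coordinates of $\pi(T)$ by one. We call them the \textbf{raised rows}. Among the rows of a given level, the raised ones come first. In particular $\lu\le\pi(T)\le\ou$ for all $T$. The \textbf{main run} of a flip is the maximal set of consecutive raised rows which contains those raised from $h$ to $h+1$. A flip and its mirror image have corresponding main runs.

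Call a level $h$ of $T$ \textbf{free} if it is the minimal level or if at least two cells have level $h$. For $u=\pi(T)$, the vector $u+\ee_y$ is a slice exactly when $y$ is the first row of a free level.

\begin{lemma}\label{nonfree}
Suppose that the level $h$ of the flipped cell $\gamma$ is not free. Then $Z$ is a high diagonal, $W$ is not a diagonal, and $X$ is not a low diagonal. All cells of level less than $h$ lie in the branch of $Z$. In particular the first row of the minimal level belongs to the main run.
\end{lemma}
\begin{proof}
The cell $\gamma$ is the only one of level $h$, and smaller levels occur. So $\gamma$ has a neighbor of level $h-1$ and none of level $h$. The first assertion follows from \eqref{table}. The branches of $X$ and $Y$ start at level $h+1$ and contain no cell of level $h$, so their levels exceed $h$. Thus all rows of level at most $h$ are raised.
\end{proof}

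\subsection{Fans}
A \textbf{fan} of $T$ is the set of all its cells with a given left endpoint. By convexity of $\Gamma$, consecutive cells of a fan are adjacent. So all cells of a fan have the same level. A flipped cell is the shortest cell of its fan unless $X$ is a low diagonal.

A diagonal divides the other $n+1$ vertices into two sides. The smaller one is its \textbf{short side} (choose either in case of a tie), and the number of vertices in it is the \textbf{size} $s(\delta)$. Call $\delta\in T$ \textbf{exceptional} if each vertex of its short side is separated in $T$ from at least $n/2$ vertices.

\begin{lemma}\label{fans}
Let $\delta,\delta'\in T$ be non-exceptional cells of the same level in different fans. Then each vertex of the short side of $\delta$ is separated from each vertex of the short side of $\delta'$. In particular these sides are disjoint.
\end{lemma}
\begin{proof}
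Consider the sequence of adjacent cells leading from $\delta$ to $\delta'$ in the dual tree. Suppose that no two consecutive cells form a fork. The path leaves each cell on the side opposite to the one from which it arrived, so the cells form a monotone nested sequence. Their left endpoints are then monotone. Since $\delta$ and $\delta'$ have the same level, they have the same left endpoint, a contradiction.

Hence $\delta$ and $\delta'$ lie in the two branches of a fork. Their sides facing away from this fork are separated from each other, and contain at most $n$ vertices together. If one of these sides had at least $(n+1)/2$ vertices, the other cell would be exceptional. So both are short sides.
\end{proof}

\subsection{An eigenvector on slices}\label{eigen}
It is classical that a Vandermonde determinant is the Perron vector for non-colliding particles on a circle. We need a version for slices.

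Put $\theta=\pi/2n$ and $\langle k\rangle=|\sin k\theta|$. For $S\subset\Z/2n$ and $x\in S$, let
\[
\Delta(S)=\prod_{\{x',x''\}\subset S}\langle x'-x''\rangle,\qquad
h_S(x)=\prod_{x'\in S\setminus\{x\}}\frac{\langle x+1-x'\rangle}{\langle x-x'\rangle}.
\]
If $x+1\in S$ then $h_S(x)=0$. Otherwise $h_S(x)$ is the factor by which $\Delta(S)$ changes when $x$ is moved to $x+1$. For $\#S=n$ we have
\begin{equation}\label{trig}
\sum_{x\in S}h_S(x)=\frac1{\sin\theta},\qquad\Delta(S)=\Delta(\Z/2n\setminus S).
\end{equation}
The first equation is the partial fraction identity $\sum_{i=1}^n\prod_{j\ne i}\frac{\sin(t_i-t_j+\theta)}{\sin(t_i-t_j)}=\frac{\sin n\theta}{\sin\theta}$; all factors are nonnegative in our situation. The second holds because $\prod_{x'\ne x}\langle x-x'\rangle$, taken over all of $\Z/2n$, does not depend on $x$.

For a slice $u$ put
\[
S_0(u)=\{y\mid u_y-u_{y+1}=1\}\cup\{-y\mid u_y=u_{y+1}\},\qquad S(u)=S_0(u)\cup\{0\},
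\]
where $1\le y\le n-1$. Define
\[
\Omega(u)=\Delta(S_0(u))^{1/2},\qquad r(u,y)=\Omega(u+\ee_y)/\Omega(u).
\]
Note that $\Delta(S(u))$ is a constant multiple of $\Omega(u)^2$. Also $\Omega(u^*)=\Omega(u)$, because $S_0(u^*)=n-S_0(u)$. Let $\chi_1=\chi_n=1/\sqrt2$ and $\chi_y=1$ otherwise, and put $\Lambda=1/(2\sin\theta)\ge n/\pi$.

\begin{lemma}\label{omega}
\begin{enumerate}[{\rm(1)}]
\item We have $\sum_y\chi_y\Omega(u+\ee_y)=\Lambda\Omega(u)=\sum_y\chi_y\Omega(u-\ee_y)$, where each sum runs over the $y$ which give slices.
\item Suppose that $u+\ee_y$ and $v+\ee_{y'}$ are slices, that $u\le v$ are slices with $\#(v/u)=q\ge1$, and that $|y-y'|\le q$. Then $r(v,y')\le2^{9q}r(u,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $S_0=S_0(u)$, $S=S(u)$ and $\bar S=S_0\cup\{n\}$. Then $\bar S$ is the negative of the complement of $S$. By \eqref{trig}, $h_S(-x-1)=h_{\bar S}(x)$ whenever the move of $-x-1$ in $S$ is possible.

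(1). First let $2\le y\le n-1$ and $x=y-1$. Raising row $y$ moves $x$ to $x+1$ and $-x-1$ to $-x$. Put $\beta=h_{S_0}(x)$. Then
\[
h_1:=h_S(x)=\beta\,\frac{\sin(x+1)\theta}{\sin x\theta},\qquad
h_2:=h_S(-x-1)=\beta\,\frac{\cos(x+1)\theta}{\cos x\theta}.
\]
Correcting for the mutual distance of the two moving points, we get
\[
r(u,y)^2=h_1h_2\frac{\langle2x+1\rangle^2}{\langle2x\rangle\langle2x+2\rangle}
=\beta^2\frac{\langle2x+1\rangle^2}{\langle2x\rangle^2}=\Bigl(\frac{h_1+h_2}2\Bigr)^2.
\]

Raising row $1$ replaces $-1$ by $1$. The set $S_0\setminus\{-1\}$ contains exactly one of $\pm k$ for each $2\le k\le n-1$, and
\[
r(u,1)^2=\prod_{x\in S_0\setminus\{-1\}}\frac{\langle1-x\rangle}{\langle1+x\rangle},\qquad
h_S(0)=\frac{\langle2\rangle}{\langle1\rangle}\prod_{x\in S_0\setminus\{-1\}}\frac{\langle1-x\rangle}{\langle x\rangle}.
\]
Therefore
\[
\frac{h_S(0)^2}{r(u,1)^2}=\frac{\langle2\rangle^2}{\langle1\rangle^2}\prod_{k=2}^{n-1}\frac{\langle k-1\rangle\langle k+1\rangle}{\langle k\rangle^2}=\frac{\langle2\rangle}{\langle1\rangle\langle n-1\rangle}=2 .
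\]
So $\chi_1r(u,1)=h_S(0)/2$. Rotating $\bar S$ by $n$, the same computation gives $\chi_nr(u,n)=h_{\bar S}(n)/2=h_S(n-1)/2$.

Every possible move in $S$ has now been used exactly once. By \eqref{trig}, $\sum_y\chi_yr(u,y)=\Lambda$. The other equation follows by the mirror symmetry.

(2). Since $h_2\le h_1$, the above formulas give $\frac12h_S(y-1)\le r(u,y)\le h_S(y-1)$ in all cases. Write $\log h_S(x)=\sum_{x'\in S}\varphi(x-x')$, where $\varphi(k)=\log(\langle k+1\rangle/\langle k\rangle)$ for $k\ne0,-1$ and $\varphi(0)=\varphi(-1)=0$. The function $\varphi$ is decreasing on $1,\dots,2n-2$ and $|\varphi|\le\log2$. So its total variation on $\Z/2n$ is at most $4\log2$.

Thus replacing $x$ by $x\pm1$ changes the sum by at most $4\log2$. Raising one row moves at most two points of $S$, and also changes the sum by at most $4\log2$. Hence $r(v,y')\le2\cdot2^{8q}r(u,y)$.
\end{proof}

\subsection{Transition probabilities of the longest sequences}
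For a slice $\lu\le u\le\ou$ put
\[
\rk u=\#(u/\lu),\qquad F(u)=e(u/\lu),\qquad B(u)=e(\ou/u).
\]
Put $B(u)=0$ if $u$ is not such a slice. We have $B(\lu)=F(\ou)=L$.

\begin{proposition}\label{hazard}
For slices $\lu\le u<u'=u+\ee_y\le\ou$,
\[
\frac{F(u)}{F(u')}\le\frac{2\pi n}{\rk u'}\cdot\frac{\Omega(u)}{\Omega(u')},\qquad
\frac{B(u')}{B(u)}\le\frac{2\pi n}{N-\rk u}\cdot\frac{\Omega(u')}{\Omega(u)}.
\]
\end{proposition}
\begin{proof}
Put $V(w,u)=e(u/w)/\#(u/w)!$. For every slice $w\le\lu$ we claim that
\begin{equation}\label{fkg}
V(\lu,u)\,V(w,u')\le V(w,u)\,V(\lu,u').
\end{equation}
This is a correlation inequality of the type found in \cite{Fi,LP}. The order-preserving maps $u'/w\to\{0,\dots,M\}$ form a distributive lattice. Being $0$ on $\lu/w$ is a decreasing event, and being $M$ on $u'/u$ is an increasing event. By the FKG inequality \cite{FKG} they are negatively correlated for the uniform measure. Letting $M\to\infty$ gives \eqref{fkg}.

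Let $\mathcal W$ be the set of slices $w$ with $\sum_y(w_y-\lu_y)=-n^2$. The differences $w_y-\lu_y$ in consecutive rows differ by at most one, so $w\le\lu$ for all $w\in\mathcal W$. Put $\chi(w)=\prod_y\chi_y^{w_y}$ and $k=n^2+\rk u$. Iterating Lemma \ref{omega}(1), we get
\[
\sum_{w\in\mathcal W}\frac{\Omega(w)}{\chi(w)}V(w,u)=\frac{\Lambda^k}{k!}\,\frac{\Omega(u)}{\chi(u)},
\]
and the same equation for $u'$ with $k+1$. Summing \eqref{fkg} with these weights gives
\[
\rk u'\cdot\frac{F(u)}{F(u')}=\frac{V(\lu,u)}{V(\lu,u')}\le\frac{k+1}\Lambda\,\chi_y\,\frac{\Omega(u)}{\Omega(u')}\le2\pi n\,\frac{\Omega(u)}{\Omega(u')}.
\]
The second inequality is the mirror image of the first.
\end{proof}

\section{A proof of Main Theorem (1) and (2)}
\subsection{Three random constructions}
Fix an integer $R\ge100$ and put $\eta=1/100$.

An \textbf{ear} is a cell of $\Gamma$ in row $1$ or row $n$. Each vertex of the polygon is cut off by exactly one ear. The \textbf{index} of an ear is the largest $J$ such that the $J-1$ cells before it and the $J-1$ cells after it in its row belong to $\Gamma$. We have $2J-1\le m$, and at most four ears have a given index. To an ear of index $J$ we assign the number $\varepsilon=\min\{1,R/J\}$.

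Let $T$ be a triangulation. The \textbf{weight} of a fan of $T$ is the maximum of $n^{-4}$ and the numbers $s(\delta)^2$ for its non-exceptional cells $\delta$. We attach each flip $T\to T'$ to one fan, according to the following three exclusive cases.
\begin{enumerate}[(i)]
\item The level of $\gamma$ is free and $\gamma$ is the shortest cell of its fan. We attach the flip to this fan and call it \textbf{principal}.
\item $X$ is a low diagonal. Then the level of $\gamma$ is free, and we attach the flip to the fan of $\gamma$.
\item The level of $\gamma$ is not free. We attach the flip to a fan of largest weight among those of minimal level, with a fixed rule for ties.
\end{enumerate}
In each case the fan has a free level, and the first row of this level belongs to the main run of the flip. In case (iii) this is Lemma \ref{nonfree}.

Flips of types (ii) and (iii) are \textbf{secondary}. An \textbf{ear flip} is a secondary flip whose new cell $\gamma'$ is an ear. In type (ii) this means that $Y$ and $Z$ are not diagonals. In type (iii) it means that $X$ is not a diagonal.

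Starting from $\lu$, we repeat the following steps until $\ou$ is reached. Let $T$ be the current triangulation and $u=\pi(T)$.
\begin{description}
\item[Step 1] Choose a row $y$ with probability $B(u+\ee_y)/B(u)$.
\item[Step 2] Choose a fan of level $u_y$ with probability proportional to its weight.
\item[Step 3] Choose a flip attached to this fan and perform it. An ear flip has probability $\eta^t\varepsilon(\gamma')$, and any other secondary flip has probability $\eta^t$. The principal flip gets the remaining probability. If it is needed but does not exist, the construction fails.
\end{description}

We check that Step 3 makes sense. Let $\delta$ be the shortest cell of the fan. For a secondary flip attached to it, $\delta$ lies in the branch of $X$ in type (ii) and in the branch of $Z$ in type (iii). This branch spans at most $t+2$ consecutive vertices, including both endpoints of $\delta$, and it leaves two possibilities for $\gamma$. So at most $2(t+2)^2$ secondary flips with a given $t\ge1$ are attached to a fan. Their total probability is at most $\sum_{t\ge1}2(t+2)^2\eta^t<1/2$.

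Let $\PP^+(\omega)$ be the probability that this construction produces $\omega$. Put $\PP^-(\omega)=\PP^+(\omega^*)$, computed for $Q^*$. Finally let $\PP^0(\omega)$ be the probability of producing $\omega$ when each flip is chosen uniformly among the available ones. Each of the three functions has total mass at most $1$ on $\MGS(A)$. We will prove the following statement.

\begin{theorem}\label{pointwise}
For each $z\ge1$ there are $R$ and $\kappa$, depending only on $z$, such that all $\omega\in\MGS(A)$ satisfy
\[
\PP^0(\omega)+\PP^+(\omega)+\PP^-(\omega)\ge n^{-\kappa}\,\frac{z^{D(\omega)}}L .
\]
\end{theorem}

Fix $\omega=(T_0\to\dots\to T_\ell)$ and put $D=D(\omega)$. Let $H(\omega)$ be the product of the probabilities used in Steps 2 and 3 along $\omega$. Let $E(\omega)$ be the product of $\varepsilon(\gamma')$ over the ear flips of $\omega$.

Let $\mathcal S$ be the set of \textbf{skipped ranks}, that is, of the $j\in\{0,\dots,N\}$ which are different from all $\rk\pi(T_k)$. Each flip skips $q$ ranks, so $\#\mathcal S=D$. Put
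\[
G(\omega)=\prod_{j\in\mathcal S}\sqrt{\min\{j,N-j\}}=G(\omega^*).
\]

\subsection{The contribution of Step 1}
\begin{lemma}\label{step1}
$\PP^+(\omega)\PP^-(\omega)\ge L^{-2}\exp(-CD)\,H(\omega)H(\omega^*)\,G(\omega)^2$.
\end{lemma}
\begin{proof}
For a flip $T\to T'$ of $\omega$ put $u=\pi(T)$ and $u'=\pi(T')$. The forward construction chooses in Step 1 a slice $u+\ee_y\le u'$. The backward one chooses a slice $v=u'-\ee_{y'}\ge u$, with probability $F(v)/F(u')$. By telescoping,
\[
\PP^+(\omega)\PP^-(\omega)=\frac{H(\omega)H(\omega^*)}{L^2}\prod_{\text{flips}}\frac{B(u+\ee_y)}{B(u')}\cdot\frac{F(v)}{F(u)}.
\]
If $q=0$, the factor is $1$. Let $q\ge1$. Both $y$ and $y'$ lie in the main run, so $|y-y'|\le q$. Apply Proposition \ref{hazard} along saturated chains from $u+\ee_y$ to $u'$ and from $u$ to $v$. This gives
\[
\frac{B(u')}{B(u+\ee_y)}\cdot\frac{F(u)}{F(v)}\le\frac{r(v,y')}{r(u,y)}\prod_{j=\rk u+1}^{\rk u+q}\frac{(2\pi n)^2}{j(N-j)}.
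\]
The first quotient on the right is at most $2^{9q}$ by Lemma \ref{omega}(2). The product runs over the ranks skipped by the flip, and $j(N-j)\ge\frac{n^2}4\min\{j,N-j\}$.
\end{proof}

\subsection{The contribution of Steps 2 and 3}
\begin{lemma}\label{step23}
If $D\le7n^2/\log n$, then $H(\omega)\ge\exp\bigl(-C(D+R\log n)\bigr)E(\omega)$.
\end{lemma}
\begin{proof}
By the cost of a choice we mean minus the logarithm of its probability. We use $\sum t=\sum_v\mu(v)=2D$ throughout.

\emph{Step 2, type (iii).} By Lemma \ref{nonfree} there are at most $q$ fans of minimal level. So the cost is at most $\log q$, and the total is at most $D$.

\emph{Step 2, types (i) and (ii), $\gamma$ not exceptional.} One endpoint $v$ of $\gamma'$ lies on the short side of $\gamma$. From each other fan of the same level and of weight larger than $n^{-4}$, take a cell which realizes its weight. By Lemma \ref{fans}, the short sides of these cells are pairwise disjoint and separated from $v$. By Lemma \ref{missing}(4), the sum of their sizes is at most $\mu(v)$. So the other fans have total weight at most $\mu(v)^2+n^{-3}$, while the fan of $\gamma$ has weight at least $s(\gamma)^2$.

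The rows of $\gamma$ and $\gamma'$ differ by $|p-q|$, so $s(\gamma')\le(1+t)s(\gamma)$. Hence the cost is at most
\[
n^{-3}+2\log(1+t)+\log\bigl(1+\mu(v)^2/s(\gamma')^2\bigr).
\]
Different flips create different cells $\gamma'$, and at most two diagonals at $v$ have a given size. Since $\sum_{s\ge1}\log(1+\mu^2/s^2)\le\pi\mu$, the total cost is at most $1+4D+4\pi D$.

\emph{Step 2, types (i) and (ii), $\gamma$ exceptional.} The cost is at most $7\log n$. The short side of $\gamma$ is an interval contained in the set $\{v\mid\mu(v)\ge n/2\}$, which has at most $4D/n$ elements. So there are at most $(4D/n)^2\le112D/\log n$ such flips. The total cost is at most $CD$.

\emph{Step 3, secondary flips.} The product of their probabilities is at least $\eta^{2D}E(\omega)$.

\emph{Step 3, principal flips.} Suppose that $\omega$ performs the principal flip of $\delta\in T_k$. Its cost is at most twice the total probability of the secondary flips from $T_k$ attached to the same fan. Let $\nu(v)$ be $\mu(v)$ plus the number $\varepsilon$ of the ear which cuts off $v$. Then $\sum_v\nu(v)\le2D+CR\log n$.

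We claim that each of these secondary flips with $t<n-1$ has probability at most $\eta^t\nu(v)$, for some vertex $v$ within distance $t+3$ of both endpoints of $\delta$. For an ear flip, take the vertex cut off by the new ear. For the other flips it suffices to find such a vertex $v$ which is separated from another vertex in $T_k$.
\begin{itemize}
\item In type (ii), suppose that $Y$ is a diagonal or $Z$ is a low diagonal. Then $X,Y$ or $\gamma,Z$ is a fork, and we take $v=a+1$.
\item In the remaining case of type (ii), $Y$ is not a diagonal and $Z$ is a high diagonal. Since $t<n-1$, the side $W$ is a diagonal. Then $Z,W$ is a fork, and we take $v=c+1=b+2$.
\item In type (iii), $X$ is a high diagonal. Then $\gamma,X$ is a fork, and we take $v=c+1$.
\end{itemize}
This proves the claim.

Each cell $\delta$ is flipped at most once, and at most $(2t+7)^2$ diagonals have both endpoints within distance $t+3$ of a given vertex. So the total cost of the principal flips is at most
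\[
4N(n+1)^2\eta^{n-1}+4\sum_{t\ge1}(t+2)^2(2t+7)^2\eta^t\sum_v\nu(v)\le C(D+R\log n).\qedhere
\]
\end{proof}

\subsection{Ear flips}
It remains to show that the skipped ranks compensate for the factor $E(\omega)$.

\begin{lemma}\label{ears}
$E(\omega)G(\omega)\ge\exp(-CD)\,(R/3)^{D-R^2}$.
\end{lemma}
\begin{proof}
Consider an ear flip $f$ of $\omega$ whose new ear has index $J$ and cuts off the vertex $v_0$. Call $f$ \textbf{good} if $J\ge R$, $J>10\sqrt D$, and $\mu(v)\le J/10$ for all $v$ within distance $2$ of $v_0$.

We first bound the factors of $E(\omega)$ which come from the other ear flips. Those with $J<R$ contribute $1$, and in general $\varepsilon\ge1/J$. There are at most $40\sqrt D$ ears with $J\le10\sqrt D$, and together they contribute at least $\exp(-400D)$. For each remaining one, $1/J\ge\exp(-10\mu(v))$ for some $v$ within distance $2$ of $v_0$. Together these contribute at least $\exp(-100D)$.

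\medskip
\emph{Claim. One can assign distinct ranks $j\in\mathcal S$ to the good flips so that $\min\{j,N-j\}\ge J^2/9$.}

\medskip
The claim implies the lemma. Indeed, each good flip and its rank together contribute at least $(R/J)(J/3)=R/3$ to $E(\omega)G(\omega)$. Each other skipped rank contributes at least $R/3$, with at most $R^2$ exceptions, which contribute at least $1$.

To prove the claim, we assign to each good flip $f$ a flip $\hat f$ of $\omega$ with $q\ge1$, and take any rank skipped by $\hat f$.

\emph{Type (ii).} The new ear is $(b,b+2)$. Immediately after $f$, the triangulation contains a cell $(\cdot,b)$ and a cell $(b,\cdot)$. This fails for the slice $\ou$. Let $\hat T$ be the last triangulation of $\omega$ with this property, and let $\hat f$ be the next flip.

If $(x,b)$ and $(b,x')$ both belong to $\Gamma$, then $x'<x+m$, since otherwise $g(x,b)$ would lie between them. So each of these two cells lies on the outer side of the other. If $\hat f$ removed a cell $(b,\cdot)$, its side $W$ would therefore be a diagonal. This would be another cell $(b,\cdot)$, contrary to the choice of $\hat T$.

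Hence $\hat f$ removes a cell $(\hat a,b)$, and its side $Z$ is a diagonal. This side is low, because otherwise it would be another cell $(\cdot,b)$. Thus $\hat f$ has $q\ge1$ and determines $b$. Moreover $(\hat a,b)$ and $Z$ form a fork, so $b-\hat a-1\le\mu(b+1)\le J/10$.

Let $\mathcal C^-$ be the set of cells $(x,x')$ with $b-J+1\le x<x'\le b$ and $x'-x-1>J/10$. Let $\mathcal C^+$ be the analogous set with $b+2\le x<x'\le b+J+1$. Both lie in $\Gamma$ by convexity and the definition of $J$. Since $J\ge100$ and $D<J^2/100$, each of them contains at least $J^2/3$ cells which are not missing.

Suppose that $(x,x')\in\mathcal C^-$ occurs at some time after $f$. Apply Lemma \ref{missing}(3) to
\[
(x,x')<(v,b+1)<(b,b+2)\qquad(x<v<x').
\]
We get $\mu(b+1)>J/10$, a contradiction. So all non-missing cells of $\mathcal C^-$ are removed by $f$ or earlier.

Suppose that $(x,x')\in\mathcal C^+$ occurs in $\hat T$ or earlier. Apply the same lemma to
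\[
(\hat a,b)<(b-1,v)<(x,x')\qquad(x<v<x').
\]
We get $\mu(b-1)>J/10$, again a contradiction. So all non-missing cells of $\mathcal C^+$ are created by $\hat f$ or later. In both applications the required crossings hold because all endpoints lie in an interval of length at most $1.1J+3<m$.

Therefore at least $J^2/3-1$ flips precede $\hat f$, and at least as many follow it. Every rank skipped by $\hat f$ has the required property.

\emph{Type (iii).} Put $\hat f=f$. Its side $Z$ is a high diagonal, so $q\ge1$, and $\hat f$ differs from all flips assigned in type (ii). Apply $g$ to everything, so that the new ear takes the form $(b,b+2)$, and define $\mathcal C^\pm$ as above. The argument for $\mathcal C^-$ is unchanged. For $\mathcal C^+$ use $(b,b+2)<(b+1,v)<(x,x')$, which shows that its non-missing cells are created after $f$. We conclude as before.
\end{proof}

\subsection{A proof of Theorem \ref{pointwise}}
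Since $\PP^0(\omega)\ge n^{-\ell(\omega)}$, the finitely many quivers with $n<z^2$ are covered by enlarging $\kappa$. Assume $n\ge z^2$.

First let $D>7n^2/\log n$. The height $i+j$ takes at most $5n$ values on $\ou/\lu$, and every listing of the cells by weakly increasing height is a linear extension. By $k!\ge(k/e)^k$ and convexity, $L\ge(N/5en)^N\ge(n/30)^N$. Hence
\[
L\,\PP^0(\omega)\ge n^D30^{-N}\ge z^D\,n^{D/2}\,30^{-N}\ge z^D.
\]

Now let $D\le7n^2/\log n$. Apply Lemmas \ref{step23} and \ref{ears} to both $\omega$ and $\omega^*$, and insert the results into Lemma \ref{step1}. We obtain an absolute constant $C_0$, in particular independent of $R$, such that
\[
L\sqrt{\PP^+(\omega)\PP^-(\omega)}\ge n^{-C_0R}\,R^{-R^2}\bigl(R\exp(-C_0)\bigr)^D .
\]
Choose an integer $R\ge\max\{100,z\exp(C_0)\}$. Then the right-hand side is at least $n^{-\kappa}z^D$ for some $\kappa$ depending only on $z$. This proves the theorem.\qed

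\medskip
Summing Theorem \ref{pointwise} over $\omega$ gives $\sum_\omega z^{D(\omega)}\le3n^\kappa L\le n^{\kappa+2}L$. This is Main Theorem (1). For $z=2$ it shows that at most $2^{-k}n^{\kappa(2)}L$ sequences have $D(\omega)\ge k$. Since $L\le\#\MGS(A)$, Main Theorem (2) follows.

\section{A computational approach}
In this section we prove Main Theorem (3). Fix $R$ and an integer $\kappa$ as in Theorem \ref{pointwise} for $z=1$. Levels, fans, weights and the probabilities in Steps 2 and 3 are rational data which can be computed from $T$ in polynomial time. For Step 1 we need the numbers $B(u)$ and $F(u)$, and we use the following result.

\begin{theorem}[\cite{DFK}]\label{dfk}
The number of linear extensions of a finite poset $P$ can be estimated within a factor $1\pm\epsilon$, with failure probability at most $\delta$, in time polynomial in $\#P$, $1/\epsilon$ and $\log(1/\delta)$.
\end{theorem}

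The dependence on $\delta$ comes from taking medians of independent runs \cite{JVV}.

There are at most $2^nm$ slices between $\lu$ and $\ou$. Whenever $B(u)$ or $F(u)$ is needed for the first time, we estimate it within a factor $1\pm1/(10N)$, with failure probability at most $\delta/(2^{n+3}m)$, and store the result. For the analysis we may regard all estimates $\tilde B(u),\tilde F(u)$ as drawn in advance. They are simultaneously accurate with probability at least $1-\delta/4$, and we condition on such an outcome.

In Step 1 we now choose $y$ with probability proportional to $\tilde B(u+\ee_y)$, and similarly in the backward direction. Call the resulting functions $\tilde\PP^\pm$. Each step loses a factor of at most $1-1/(5N)$, so $\tilde\PP^\pm\ge\PP^\pm/2$. Put
\[
\mathbb M=\tfrac13\bigl(\PP^0+\tilde\PP^++\tilde\PP^-\bigr),\qquad
\rho=\frac{n^{-\kappa}}{12\,\tilde B(\lu)} .
\]
Theorem \ref{pointwise} gives $\mathbb M(\omega)\ge\rho$ for every $\omega\in\MGS(A)$. The rational number $\mathbb M(\omega)$ can be computed exactly in polynomial time by following $\omega$ in both directions.

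A \textbf{trial} is the following rejection procedure.
\begin{enumerate}[1.]
\item Choose one of the three constructions uniformly and run it. Reject if it fails.
\item If it produces $\omega$, accept $\omega$ with probability $\min\{1,\rho/\mathbb M(\omega)\}$.
\end{enumerate}
Each $\omega\in\MGS(A)$ is accepted with probability exactly $\rho$. So an accepted sequence is uniformly distributed, and a trial succeeds with probability
\[
\rho\,\#\MGS(A)\ge\rho L\ge n^{-\kappa}/24 .
\]

To sample, perform $O(n^\kappa\log(2/\delta))$ trials and output the first accepted sequence, or any fixed sequence if there is none. To count, perform $O(n^\kappa\epsilon^{-2}\log(2/\delta))$ trials and divide the proportion of successes by $\rho$. By the Chernoff bound, the result is within a factor $1\pm\epsilon$ of $\#\MGS(A)$ with the required probability. This completes the proof of Main Theorem (3).\qed

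\begin{remark}
By recording the lengths of the samples, one also obtains the proportion of maximal green sequences of each length, within any additive error $\epsilon$, in time polynomial in $n$ and $1/\epsilon$.
\end{remark}

\end{document}
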